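\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Codimension One Gradient Ricci Solitons]
{The classification of codimension one gradient Ricci solitons in $\mathbb R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, locally and globally and with no condition on the curvature, the gradient Ricci solitons that can be isometrically immersed as hypersurfaces of $\R^{n+1}$. In particular, a complete nonflat shrinking one is a round cylinder, and a complete nonflat steady one is the product of a Euclidean space with the cigar or a Bryant soliton.
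\end{abstract}
\maketitle

\section{Introduction}

A gradient Ricci soliton (GRS) is a connected Riemannian manifold $(M^n,g)$, $n\ge2$, together with a function $f$ such that
\begin{equation}\label{soliton}
\Ric+\Hess f=\lambda g
\end{equation}
for a constant $\lambda$. It is shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. All objects in this paper are smooth, and completeness is assumed only where it is stated.

The basic complete examples are rotationally symmetric. They include the round spheres, Hamilton's cigar \cite{Ham88}, and Bryant's positively curved steady and expanding solitons \cite{Bry}. Each of these is a hypersurface of revolution in Euclidean space. There are many other examples, such as the shrinking solitons of Feldman, Ilmanen and Knopf \cite{FIK}, whose Ricci curvature changes sign, and the positively curved steady and expanding solitons of Lai \cite{Lai} and Deruelle \cite{Der}. It is natural to ask which solitons are Euclidean hypersurfaces.

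Guan, Lu and Xu \cite{GLX} proved that a complete nonflat shrinking GRS embedded in $\R^{n+1}$ is a cylinder $S^k\times\R^{n-k}$, provided that $\Ric\geq0$. This hypothesis makes the hypersurface convex, which is essential to their argument. Munteanu and Wang \cite{MW} then showed that every complete shrinking GRS with nonnegative sectional curvature and positive Ricci curvature is compact; see also \cite{SX}. Their theorem needs no embedding and recovers that of \cite{GLX}, but it still assumes a sign on the curvature. The other results on soliton hypersurfaces that we know assume local conformal flatness \cite{CK}, minimality \cite{SM}, or that the soliton field is the tangential part of the position vector \cite{CD}.

\medskip

We remove the curvature hypothesis and treat all three types of soliton.

\begin{theorem}\label{global}
A complete nonflat GRS $(M^n,g,f)$ admits an isometric immersion in $\R^{n+1}$ if and only if it is isometric to $N^k\times\R^{n-k}$, where $2\le k\le n$ and one of the following holds.
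\begin{enumerate}[label=(\Roman*)]
\item\label{I} $\lambda>0$ and $N$ is a round sphere.
\item\label{II} $\lambda=0$ and $N$ is the cigar $(k=2)$ or the Bryant soliton $(k\ge3)$.
\item\label{III} $\lambda<0$, and either $k\geq3$ and $N$ is a positively curved Bryant expander, or $k=2$ and $N$ is any complete expanding GRS of nonconstant curvature.
\end{enumerate}
Every such immersion is congruent to $X_0\times\id$ for an isometric immersion $X_0:N\to\R^{k+1}$. Unless $k=2$ and $\lambda<0$, the map $X_0$ is congruent to the standard embedding of $N$ as a convex hypersurface of revolution.
\end{theorem}

The flat case is classical: a complete flat hypersurface is a cylinder over a plane curve \cite{HN}. Case \ref{I} is the theorem of \cite{GLX} without the assumptions of nonnegative Ricci curvature and embeddedness.

The reason behind Theorem \ref{global} is local, and our main result is the following.

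\begin{theorem}\label{local}
Let $X:M^n\to\R^{n+1}$ be an isometric immersion of a GRS, not necessarily complete. Then every point of an open dense subset of $M$ has a neighborhood which is either flat or a product $N^k\times B$, with $B\subset\R^{n-k}$ open and $k\ge2$, such that:
\begin{enumerate}[label=(\roman*)]
\item $N$ is a GRS and $X$ is congruent to $X_0\times\id$, where $X_0:N\to\R^{k+1}$ has invertible shape operator;
\item if $k\ge3$, then $X_0$ parametrizes an open piece of a hypersurface of revolution, and $f|_N$ is constant along its parallels.
\end{enumerate}
\end{theorem}

Conversely, every GRS of the form $dr^2+b(r)^2g_{S^{k-1}}$ with $|b'|<1$ is a hypersurface of revolution. Every two-dimensional GRS is real analytic, and so embeds locally in $\R^3$ by the Janet--Cartan theorem. Thus Theorem \ref{local} is sharp. It also shows that one immersed open set is enough for rigidity.

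\begin{theorem}\label{germ}
Let $(M^n,g,f)$ be a complete nonflat GRS. If some nonempty open subset of $M$ admits an isometric immersion in $\R^{n+1}$, then the universal cover of $M$ is $N^k\times\R^{n-k}$, where $N$ is as in Theorem \ref{global} or is a hyperbolic plane.
\end{theorem}

For example, no open piece of one of Lai's flying wings is a Euclidean hypersurface. The theorems fail in codimension two, as Einstein products of two spheres show. We do not treat nongradient solitons or curved ambient spaces.

The proof of Theorem \ref{local} uses no estimates. It is a computation in a principal frame, as is Kim's local classification of solitons with harmonic Weyl tensor \cite{Kim}. In Section \ref{sec:split} we show that the field $V=\nabla H-A\nabla f$, where $A$ is the shape operator and $H=\operatorname{tr}A$, controls the derivatives of the principal curvatures. The resulting equations are of the type found by Gibbons and Tsarev \cite{GT} in the theory of the Benney equations. From that theory we borrow the idea of an auxiliary variable moving by a Loewner equation, but no results. The main step, in Section \ref{sec:Phi}, encodes all the Gauss equations in one rational function of this variable. In Section \ref{sec:rot} we compute $\Hess f$ by residues and deduce that $V$ is a principal direction, which forces rotational symmetry. Complete solitons are treated in Section \ref{sec:complete}.

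\section{Preliminaries of Solitons and Hypersurfaces}

We write $\Rm(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, denote the scalar curvature by $R$, and identify symmetric $2$-tensors with endomorphisms. On a GRS the following identities hold \cite{Ham95}:
\begin{gather}
(\nabla_Y\Ric)Z-(\nabla_Z\Ric)Y=-\Rm(Y,Z)\nabla f,\label{dRic}\\
\nabla R=2\Ric(\nabla f),\qquad R+|\nabla f|^2-2\lambda f=\text{const},\label{Ham}\\
\Delta R-\langle\nabla f,\nabla R\rangle=2\lambda R-2|\Ric|^2.\label{LapR}
\end{gather}
If the soliton is complete and $\lambda\le0$, then by \cite{Chen,Zhang,PRS}
\begin{equation}\label{Rbound}
R\ge n\lambda .
\end{equation}
In that case \eqref{Ham} shows that $\sqrt{1+|f|}$ is Lipschitz, and hence that
\begin{equation}\label{gradf}
|\nabla f|\le C\big(1+d(x_0,\cdot)\big).
\end{equation}

The metric and potential of a GRS are real analytic in harmonic coordinates \cite{Ivey}. This has a standard consequence.

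\begin{proposition}\label{extend}
Let $U$ be a connected open subset of a simply connected GRS $M^n$. Every parallel vector field on $U$ extends to a parallel field on $M$. Every function $u$ on $U$ whose Hessian is a pointwise multiple of $g$ extends to a function on $M$ with the same property.
\end{proposition}

\begin{proof}
For an analytic connection over a simply connected manifold, the holonomy group equals the local holonomy group \cite[Ch.~II, \S10]{KN}. So local parallel sections extend. This gives the first claim. If $\Hess u=\psi g$, then $(n-1)\nabla\psi=-\Ric(\nabla u)$. Hence $(\nabla u,\psi)$ is parallel for the connection
\[
D_Y(W,\psi)=\Big(\nabla_YW-\psi Y,\ Y\psi+\tfrac1{n-1}\Ric(Y,W)\Big)
\]
on $TM\oplus\R$. Its extension satisfies $\nabla W=\psi\id$, so $W$ is a gradient.
\end{proof}

The next three theorems collect known results. They are used only in Section \ref{sec:complete}.

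\begin{theorem}[Tashiro \cite{Tas}; see also \cite{Kuh}]\label{Tashiro}
Let $N^k$, $k\geq 2$, be complete and connected, and let $u$ be a nonconstant function with $\Hess u=\psi g$. Then $u$ has at most two critical points. Their complement is a product $I\times F$ on which $u=u(r)$ and $g=dr^2+u'(r)^2g_F$. If there is no critical point, then $I=\R$ and $F$ is complete. If there is one (respectively two), then $F$ is a round sphere and $g$ is a rotationally symmetric metric on $\R^k$ (respectively $S^k$).
\end{theorem}

\begin{theorem}\label{known}
Let $N^k$ be a complete, simply connected, nonflat GRS.
\begin{enumerate}[label=(\alph*)]
\item If $k=2$, then $N$ is a round sphere when $\lambda>0$ and a cigar when $\lambda=0$ \cite{Ham88,BM}.
\item If $k\ge3$, $\lambda>0$, and $N$ is a rotationally symmetric $S^k$, $\R^k$ or $\R\times S^{k-1}$, then $N$ is a round sphere or a round cylinder \cite{Kot}.
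\item If $k\ge3$, $\lambda\le0$, and $N$ is a rotationally symmetric $\R^k$ of positive curvature, then $N$ is the Bryant soliton up to scale $(\lambda=0)$, or belongs to Bryant's one-parameter family of expanders $(\lambda<0)$ \cite{Bry}, \cite[Ch.~1]{Chow}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{immersions}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A connected hypersurface whose shape operator has rank at least $3$ everywhere is determined by its metric up to a rigid motion (Beez--Killing; see \cite{DT}).
\item A complete surface immersed in $\R^3$ with Gauss curvature $K>0$ is embedded and convex (Hadamard--Stoker). If its total curvature is $2\pi$ or $4\pi$, it is determined by its metric up to a rigid motion (Pogorelov, Cohn-Vossen; see \cite{Pog}).
\item The hyperbolic plane has no isometric immersion in $\R^3$ (Hilbert).
\item A complete simply connected surface with $K<0$ has an isometric immersion in $\R^3$ if, in geodesic polar coordinates $(r,\theta)$, the function $r^{2+\delta}|K|$ is nonincreasing for large $r$ for some $\delta>0$, and $\partial_\theta\log|K|$, $\partial^2_\theta\log|K|$ and $r\partial_r\partial_\theta\log|K|$ are bounded (Hong \cite{Hong}).
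\end{enumerate}
\end{theorem}

\section{Splitting Theorem and Structure Equations}\label{sec:split}

Let $X:M^n\to\R^{n+1}$ be an isometric immersion of a GRS. Sections \ref{sec:split}--\ref{sec:rot} are local. We work on the open dense set where the rank of the shape operator $A$ and the multiplicities of its eigenvalues are locally constant. There we choose an orthonormal frame with $Ae_i=\ka_ie_i$, and we let $\theta^i$ be the dual coframe. By the Codazzi equation,
$h_{ijl}=\langle(\nabla_{e_l}A)e_i,e_j\rangle$ is totally symmetric. The Gauss equation reads
\begin{equation}\label{Gauss0}
\Rm(Y,Z)W=\langle AZ,W\rangle AY-\langle AY,W\rangle AZ,\qquad \Ric=HA-A^2 .
\end{equation}
Repeated indices are not summed.

\subsection{The field $V$ and the splitting}
Put
\[
V=\nabla H-A\nabla f,\qquad V_i=\langle V,e_i\rangle=e_iH-\ka_if_i,\qquad f_i=e_if.
\]

\begin{lemma}\label{basic}
The tensor $\nabla V$ is symmetric, and for all $i,j,l$
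\begin{equation}\label{master}
(\ka_j-\ka_i)h_{ijl}=\ka_jV_i\delta_{jl}-\ka_iV_j\delta_{il}.
\end{equation}
\end{lemma}

\begin{proof}
By the Codazzi equation, $\nabla(A\nabla f)=\nabla_{\nabla f}A+A\Hess f$. This is symmetric, because $\Hess f=\lambda\id-HA+A^2$ commutes with $A$. Next insert \eqref{Gauss0} in \eqref{dRic} and use the Codazzi equation again. We obtain
\[
(\nabla_YA)AZ-(\nabla_ZA)AY=\langle V,Y\rangle AZ-\langle V,Z\rangle AY .
\]
Take $Y=e_i$, $Z=e_j$ and pair with $e_l$.
\end{proof}

\begin{proposition}\label{split}
Suppose that $A$ has constant rank $k\ge2$. Then, locally, $M=N^k\times B$ and $X$ is congruent to $X_0\times\id$, where $N$ is a GRS and $X_0$ has invertible shape operator.
\end{proposition}

\begin{proof}
Let $\ka_i=0$. If $\ka_j\ne0$, then \eqref{master} gives $h_{ijl}=V_i\delta_{jl}$. If $\ka_j=\ka_l=0$, then differentiating $Ae_j=0$ along $e_i$ gives $h_{ijl}=0$. Therefore
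\[
V_i=e_iH=\sum_jh_{ijj}=kV_i .
\]
It follows that $V_i=0$, and so $h_{ijl}=0$ for all $j,l$. Thus $A\nabla_Ye_i=-(\nabla_YA)e_i=0$ for every $Y$, which means that $\ker A$ is parallel. The second fundamental form vanishes on $\ker A$, so $dX(\ker A)$ is a constant subspace of $\R^{n+1}$. This gives the splitting. The slices $N\times\{y\}$ are totally geodesic, so \eqref{soliton} restricts to them.
\end{proof}

Where $\operatorname{rank}A\le1$ the metric is flat. It remains to prove part (ii) of Theorem \ref{local}. So, until the end of Section \ref{sec:rot}, we assume that
\[
n\ge3\quad\text{and}\quad A\text{ is invertible}.
\]

\subsection{The structure equations}
If $i\ne j$ and $\ka_i=\ka_j$, then \eqref{master} with $l=j$ gives $V_i=0$. After passing to an open dense set, we may assume that locally each $V_i$ vanishes either nowhere or identically. We call the index $i$ \emph{active} in the first case and \emph{passive} in the second. Let $1,\dots,p$ be the active indices and let $m=n-p$. The active principal curvatures are simple.

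Let $\omega_{ij}=\langle\nabla e_i,e_j\rangle$. Then $h_{ijl}=\delta_{ij}\,e_l\ka_i+(\ka_i-\ka_j)\omega_{ij}(e_l)$. Hence, whenever $\ka_i\ne\ka_j$, \eqref{master} gives
\begin{gather}
e_i\ka_j=\frac{\ka_jV_i}{\ka_j-\ka_i},\label{dk}\\
\omega_{ij}=a_{ij}\theta^j-a_{ji}\theta^i,\qquad\text{where }\ a_{ij}=-\frac{\ka_jV_i}{(\ka_i-\ka_j)^2}.\label{conn}
\end{gather}
We abbreviate $P_i=e_i\ka_i$ and $D_i=e_iV_i$, and we define
\[
\alpha_i=-V_i^2,\qquad \beta_i=\frac{V_i(P_i-V_i)}{\ka_i},\qquad \gamma_i=\frac{D_i}{\ka_i}.
\]
These three functions vanish when $i$ is passive.

\begin{lemma}\label{gausslemma}
If $\ka_i\ne\ka_j$ and $d=\ka_i-\ka_j$, then
\begin{equation}\label{Gauss}
1=\frac{\gamma_i+\gamma_j}{d^2}-\frac{2(\beta_i-\beta_j)}{d^3}+\frac{3(\alpha_i+\alpha_j)}{d^4}
+\sum_{\substack{l\le p\\ l\ne i,j}}\frac{\alpha_l}{(\ka_l-\ka_i)^2(\ka_l-\ka_j)^2}.
\end{equation}
In particular, all passive indices have the same principal curvature.
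\end{lemma}

\begin{proof}
The sectional curvature $\ka_i\ka_j$ is the value of $d\omega_{ij}-\sum_l\omega_{il}\wedge\omega_{lj}$ on $(e_j,e_i)$. A passive $l\ne i,j$ contributes nothing to the sum. Indeed, if $\ka_l\neq\ka_j$, then $\omega_{lj}$ is a multiple of $\theta^l$, and otherwise $\omega_{il}$ is. By \eqref{conn} we have $\omega_{ij}([e_j,e_i])=a_{ij}^2+a_{ji}^2$, and so
\[
\ka_i\ka_j=-(e_ia_{ij}+a_{ij}^2)-(e_ja_{ji}+a_{ji}^2)-\sum_{l\le p,\ l\ne i,j}a_{li}a_{lj}.
\]
Using \eqref{dk} we compute
\begin{align*}
-(e_ia_{ij}+a_{ij}^2)&=\ka_j\Big(\frac{D_i}{d^2}-\frac{2V_iP_i}{d^3}-\frac{(\ka_i+2\ka_j)V_i^2}{d^4}\Big)\\
&=\ka_i\ka_j\Big(\frac{\gamma_i}{d^2}-\frac{2\beta_i}{d^3}+\frac{3\alpha_i}{d^4}\Big).
\end{align*}
Add the same expression with $i$ and $j$ exchanged, and divide by $\ka_i\ka_j$. This gives \eqref{Gauss}. If $i$ and $j$ were both passive, the right side of \eqref{Gauss} would be nonpositive.
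\end{proof}

We denote the passive principal curvature by $\mu$, so that
\[
H=\ka_1+\dots+\ka_p+m\mu .
\]
When $m=0$, all terms involving $\mu$ are to be omitted.

\begin{proposition}\label{revolution}
If $p\le1$, then $X$ locally parametrizes a hypersurface of revolution, and $f$ is constant along its parallels.
\end{proposition}

\begin{proof}
If $p=0$, then $M$ is umbilic, hence a piece of a round sphere, and $A\nabla f=\nabla H=0$.

Let $p=1$, so that $\mu\ne0$ has multiplicity $n-1\ge2$. For $i>1$ we have $e_i\ka_1=0$ by \eqref{dk}. We also have $e_i\mu=h_{jji}=h_{ijj}=0$, where $j\ne1,i$. Since $e_1\mu\neq0$ by \eqref{dk}, $\ka_1$ is locally a function of $\mu$. By \cite[Theorem 4.2]{dCD}, a hypersurface of dimension $n\ge3$ with principal curvatures $\ka_1,\mu,\dots,\mu$, where $\mu\neq0$ and $\ka_1=\ka_1(\mu)\ne\mu$, is contained in a hypersurface of revolution. The parallels are tangent to $e_2,\dots,e_n$, and $\mu f_i=e_iH-V_i=0$ for $i>1$.
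\end{proof}

\section{A Rational Function Encoding the Gauss Equations}\label{sec:Phi}

In this section and the next we suppose that $p\ge2$, aiming at a contradiction. Since $n\ge3$, the principal curvatures $\ka_1,\ka_2,\ka_3$ are then distinct. For distinct active $i,j$, \eqref{conn} gives
\begin{equation}\label{bracket}
\nabla_{e_i}e_j=a_{ji}e_i,\qquad [e_i,e_j]=a_{ji}e_i-a_{ij}e_j .
\end{equation}

\begin{lemma}\label{cross}
Let $i\ne j$ be active and let $d=\ka_j-\ka_i$. Then
\begin{align}
e_iV_j&=a_{ji}V_i=-\frac{\ka_iV_iV_j}{d^2},\label{dV}\\
e_iP_j&=\frac{V_iP_j}{d}-\frac{\ka_j(2\ka_i+\ka_j)V_iV_j}{d^3},\label{dP}\\
e_iD_j&=\frac{V_iD_j}{d}+\frac{2\ka_iV_iV_jP_j}{d^3}+\frac{2\ka_i(\ka_i+\ka_j)V_iV_j^2}{d^4}.\label{dD}
\end{align}
\end{lemma}

\begin{proof}
Put $\epsilon=\langle\nabla_{e_i}V,e_j\rangle=e_iV_j-a_{ji}V_i$. By Lemma \ref{basic} this is symmetric in $i$ and $j$. Choose $\ka_l\ne\ka_i,\ka_j$ and let $u=\log|\ka_l|$. From \eqref{dk},
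\[
e_ju=\frac{V_j}{\ka_l-\ka_j},\qquad
e_i(\ka_l-\ka_j)=-\frac{\ka_iV_i(\ka_l-\ka_j)}{(\ka_l-\ka_i)\,d}.
\]
Therefore
\[
e_ie_ju=\frac{\epsilon}{\ka_l-\ka_j}+a_{ji}e_iu,\qquad
e_je_iu=\frac{\epsilon}{\ka_l-\ka_i}+a_{ij}e_ju,
\]
the second formula following by symmetry. Comparing with \eqref{bracket} gives $\epsilon=0$, which is \eqref{dV}.

Now apply \eqref{bracket} to $\ka_j$ and to $V_j$:
\begin{align*}
e_iP_j&=(e_j+a_{ji})\Big(\frac{\ka_jV_i}{d}\Big)-a_{ij}P_j,\\
e_iD_j&=(e_j+a_{ji})\Big(-\frac{\ka_iV_iV_j}{d^2}\Big)-a_{ij}D_j .
\end{align*}
Substituting $e_j\ka_i=-\ka_iV_j/d$, $e_jd=P_j+\ka_iV_j/d$ and $e_jV_i=-\ka_jV_iV_j/d^2$ gives \eqref{dP} and \eqref{dD}.
\end{proof}

Let $z$ be a complex variable. The next proposition recognizes \eqref{Gauss} as an instance of the residue theorem.

\begin{proposition}\label{Phi}
There are smooth real functions $q_0,q_1,q_2$ such that
\[
\Phi(z)=z^3+q_2z^2+q_1z+q_0+\sum_{l\le p}\frac{\alpha_l}{z-\ka_l}
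\]
has, for every $i\le n$, the expansion
\begin{equation}\label{Laurent}
\Phi(z)=\frac{\alpha_i}{z-\ka_i}+\beta_i+\gamma_i(z-\ka_i)+O\big((z-\ka_i)^2\big).
\end{equation}
In particular $\Phi(\mu)=0$.
\end{proposition}

\begin{proof}
Denote the actual Laurent coefficients of $\Phi$ at $\ka_i$ by $\alpha_i$, $\beta_i+\delta_i$ and $\gamma_i+\epsilon_i$. By Lagrange interpolation we can choose $q_0,q_1,q_2$ so that $\delta_1=\delta_2=\delta_3=0$.

Let $\ka_i\neq\ka_j$. The function $\Phi(z)(z-\ka_i)^{-2}(z-\ka_j)^{-2}$ is $z^{-1}+O(z^{-2})$ at infinity, so its finite residues add up to $1$. Written out, this is \eqref{Gauss} with $\beta+\delta$ and $\gamma+\epsilon$ in place of $\beta$ and $\gamma$. Subtracting \eqref{Gauss}, we get
\[
(\ka_i-\ka_j)(\epsilon_i+\epsilon_j)=2(\delta_i-\delta_j).
\]
Taking $i,j\le3$ gives $\epsilon_1=\epsilon_2=\epsilon_3=0$. For any other principal curvature $\ka_i$, taking $j=1$ and $j=2$ gives $\epsilon_i=\delta_i=0$.
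\end{proof}

For active $i$, define
\[
\chi_i(z)=\frac{zV_i}{z-\ka_i}=V_i+\frac{\ka_iV_i}{z-\ka_i}.
\]
Then \eqref{dk} says that $e_i\ka_j=\chi_i(\ka_j)$ for $j\ne i$. In the rest of this section a prime denotes $\partial_z$, and $e_i\Phi$ is computed with $z$ held fixed.

\begin{proposition}\label{transport}
For every active $i$,
\begin{equation}\label{Loewner}
e_i\Phi+\chi_i\Phi'-\chi_i'\Phi=0 .
\end{equation}
Consequently, with $\Phi_0=\Phi(0)$,
\begin{equation}\label{q2}
e_iq_2=-3V_i,\qquad e_i\Phi_0=-\frac{V_i}{\ka_i}\Phi_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $C(z)$ be the left side of \eqref{Loewner}. It is rational and $O(z^2)$ at infinity, and its finite poles lie among the $\ka_l$.

Near $\ka_i$ put $t=z-\ka_i$. By \eqref{Laurent},
\[
C=\frac{(P_i-V_i)\alpha_i+\ka_iV_i\beta_i}{t^2}+\frac{e_i\alpha_i+2\ka_iV_i\gamma_i}{t}+O(1).
\]
Both numerators vanish by the definitions of $\alpha_i,\beta_i,\gamma_i$.

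Near $\ka_j$, $j\ne i$, put $t=z-\ka_j$ and $d=\ka_j-\ka_i$. Then
\[
\chi_i=e_i\ka_j+\sum_{\nu\ge1}x_\nu t^\nu,\qquad x_\nu=(-1)^\nu\frac{\ka_iV_i}{d^{\nu+1}} .
\]
The constant term cancels the contribution of $e_it=-e_i\ka_j$, and we find
\begin{multline*}
C=\frac{e_i\alpha_j-2x_1\alpha_j}{t}+\big(e_i\beta_j-x_1\beta_j-3x_2\alpha_j\big)\\
+\big(e_i\gamma_j-2x_2\beta_j-4x_3\alpha_j\big)t+O(t^2).
\end{multline*}
The three coefficients vanish trivially if $j$ is passive. If $j$ is active, Lemma \ref{cross} and \eqref{dk} give
\begin{gather*}
e_iV_j=x_1V_j,\qquad e_i\Big(\frac{P_j-V_j}{\ka_j}\Big)=-3x_2V_j,\\
e_i\Big(\frac{D_j}{\ka_j}\Big)=2x_2\frac{V_j(P_j-V_j)}{\ka_j}-4x_3V_j^2 ,
\end{gather*}
and again the three coefficients vanish.

Thus $C$ is a polynomial of degree at most $2$ with a double zero at each principal curvature other than $\ka_i$. There are at least two of these, so $C=0$. The coefficient of $z^2$ at infinity and the value at $z=0$ give \eqref{q2}.
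\end{proof}

Call a smooth complex valued function $\zeta$ \emph{admissible} if $\zeta\ne\ka_i$ and $e_i\zeta=\chi_i(\zeta)$ everywhere, for all active $i$. The functions $0$ and $\mu$ are admissible.

The function $\Phi$ has $p+3$ zeros $z_1,\dots,z_{p+3}$, counted with multiplicity:
\begin{equation}\label{zeros}
\Phi(z)=\frac{\prod_\nu(z-z_\nu)}{\prod_{l\le p}(z-\ka_l)},\qquad \sum_\nu z_\nu=\sum_{l\le p}\ka_l-q_2 .
\end{equation}
On a smaller open set their multiplicities are constant, so they are smooth functions. They are admissible as well. Indeed, if $\Phi=(z-z_\nu)^s\Psi$ with $\Psi(z_\nu)\ne0$, then the coefficient of $(z-z_\nu)^{s-1}$ in \eqref{Loewner} is $s\big(\chi_i(z_\nu)-e_iz_\nu\big)\Psi(z_\nu)$.

For active $j$ and a complex vector field $Z=\sum_l Z^le_l$, put
\[
L_j(Z)=\langle\nabla_{e_j}Z,e_j\rangle=e_jZ^j+\sum_{l\le p,\ l\ne j}a_{lj}Z^l .
\]
This depends only on the active components of $Z$.

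\begin{lemma}\label{hessian}
For admissible $\zeta$, let $Z_\zeta=\sum_{l\le p}V_l(\zeta-\ka_l)^{-1}e_l$. Then
\begin{equation}\label{LZ}
L_j(Z_\zeta)=\ka_j\Big(\frac{\Phi(\zeta)}{(\zeta-\ka_j)^2}-q_2-2\ka_j-\zeta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider $F(z)=\ka_j\Phi(z)(z-\ka_j)^{-2}(\zeta-z)^{-1}$. Its residue at an active $\ka_l$, $l\ne j$, is $a_{lj}V_l/(\zeta-\ka_l)$. By \eqref{Laurent}, its residue at $\ka_j$ is
\[
\frac{D_j}{\zeta-\ka_j}+\frac{V_j(P_j-V_j)}{(\zeta-\ka_j)^2}-\frac{\ka_jV_j^2}{(\zeta-\ka_j)^3}
=e_j\Big(\frac{V_j}{\zeta-\ka_j}\Big),
\]
where we used $e_j\zeta=\chi_j(\zeta)$. So these residues add up to $L_j(Z_\zeta)$. The remaining finite residue, at $\zeta$, is $-\ka_j\Phi(\zeta)(\zeta-\ka_j)^{-2}$. The sum of all finite residues is the coefficient of $z^{-1}$ at infinity, which is $-\ka_j(q_2+2\ka_j+\zeta)$.
\end{proof}

\section{Rotational Symmetry}\label{sec:rot}

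We keep the assumption $p\ge2$. We compute $\Hess f$ in two ways from Lemma \ref{hessian}, and compare each result with the soliton equation
\begin{equation}\label{soljj}
L_j(\nabla f)+\ka_j(H-\ka_j)=\lambda .
\end{equation}

\begin{proposition}\label{cubic}
Every active principal curvature is a root of
\[
G(z)=9z^3+3q_2z^2+\lambda z+(n-1)\Phi_0 .
\]
In particular $p\le3$.
\end{proposition}

\begin{proof}
Let $j$ be active. From $\ka_jf_j=e_jH-V_j$ and \eqref{dk},
\[
f_j=\frac{P_j-V_j}{\ka_j}+V_j\Big(\frac{n-1}{\ka_j}+\sum_{l\le p,\ l\ne j}\frac1{\ka_l-\ka_j}+\frac m{\mu-\ka_j}\Big).
\]
By \eqref{Laurent}, the logarithmic derivative of $(z-\ka_j)\Phi(z)$ at $z=\ka_j$ is $\beta_j/\alpha_j$. Computing it from \eqref{zeros} gives
\[
\frac{P_j-V_j}{\ka_j}=V_j\Big(\sum_\nu\frac1{z_\nu-\ka_j}-\sum_{l\le p,\ l\ne j}\frac1{\ka_l-\ka_j}\Big).
\]
Hence $\nabla f$ has the same active components as
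\[
\sum_{\nu=1}^{p+3}Z_{z_\nu}+mZ_\mu-(n-1)Z_0 .
\]
We have $\Phi(z_\nu)=\Phi(\mu)=0$ and $p+3+m-(n-1)=4$. Also $\sum_\nu z_\nu+m\mu=H-q_2$. So \eqref{LZ} yields
\[
L_j(\nabla f)=-4\ka_j(q_2+2\ka_j)-\ka_j(H-q_2)-\frac{(n-1)\Phi_0}{\ka_j}.
\]
Inserting this in \eqref{soljj} gives $G(\ka_j)=0$.
\end{proof}

Write $G(z)=9(z-\ka_1)(z-\ka_2)(z-y)$. Here $y$ is a smooth real function, and $y=\ka_3$ if $p=3$. With $\Lambda=\lambda/9$, comparing coefficients gives
\begin{equation}\label{Vieta}
\begin{gathered}
q_2=-3(\ka_1+\ka_2+y),\qquad \Lambda=\ka_1\ka_2+y(\ka_1+\ka_2),\\
(n-1)\Phi_0=-9\ka_1\ka_2y .
\end{gathered}
\end{equation}
By \eqref{q2}, it follows that
\begin{equation}\label{trace}
e_j(\ka_1+\ka_2+y)=V_j\qquad\text{for active }j .
\end{equation}
We will also use two formulas for admissible $\zeta$, which follow from the definitions and \eqref{LZ}:
\begin{equation}\label{diff}
\frac{e_j\zeta}{\ka_j}=\langle Z_\zeta-Z_0,e_j\rangle,\qquad
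L_j(Z_\zeta-Z_0)=\frac{\ka_j\Phi(\zeta)}{(\zeta-\ka_j)^2}-\ka_j\zeta-\frac{\Phi_0}{\ka_j}.
\end{equation}

\subsection{The case $p=3$}
By \eqref{trace}, $\ka_jf_j=e_jH-V_j=m\,e_j\mu$ for $j\le3$. So $\nabla f$ has the active components of $m(Z_\mu-Z_0)$, and \eqref{diff} gives
\[
L_j(\nabla f)=-m\mu\ka_j-\frac{m\Phi_0}{\ka_j}.
\]
Moreover $\ka_j(H-\ka_j)=\Lambda-\ka_1\ka_2\ka_3/\ka_j+m\mu\ka_j$. Thus \eqref{soljj} becomes
\[
\lambda=\Lambda-\frac{\ka_1\ka_2\ka_3+m\Phi_0}{\ka_j},\qquad j=1,2,3 .
\]
The $\ka_j$ are distinct, so $\ka_1\ka_2\ka_3+m\Phi_0=0$. By \eqref{Vieta}, with $n-1=m+2$, this means that $9m=m+2$. This is impossible for an integer $m$.

\subsection{The case $p=2$}
Now $m=n-2\ge1$. Throughout this subsection $\{i,j\}=\{1,2\}$.

We first show that $y$ is admissible. By \eqref{q2} and \eqref{Vieta}, the derivative of $G$ along $e_j$ at fixed $z$ is $-9V_j(z^2-\ka_iy)$. Differentiating $G(\ka_j)=0$ and $G(y)=0$ along $e_j$, we get
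\begin{align*}
(\ka_j-\ka_i)(\ka_j-y)P_j&=V_j(\ka_j^2-\ka_iy),\\
(y-\ka_i)(y-\ka_j)\,e_jy&=V_j\,y\,(y-\ka_i).
\end{align*}
At a point where $y=\ka_j$, the first equation would give $V_j\ka_j(\ka_j-\ka_i)=0$. So $y\ne\ka_1,\ka_2$, and the second equation gives $e_jy=\chi_j(y)$.

By \eqref{trace}, $\ka_jf_j=m\,e_j\mu-e_jy$. So $\nabla f$ has the active components of $m(Z_\mu-Z_0)-(Z_y-Z_0)$. By \eqref{diff}, equation \eqref{soljj} becomes
\[
\lambda=\ka_1\ka_2+\ka_jy-\frac{(m-1)\Phi_0}{\ka_j}-\frac{\ka_j\Phi(y)}{(y-\ka_j)^2}.
\]
Using \eqref{Vieta} with $n-1=m+1$, we rewrite this as
\begin{equation}\label{last}
\frac{\ka_j\Phi(y)}{(y-\ka_j)^2}=c\,\ka_iy-8\Lambda,\qquad c=\frac{8m-10}{m+1}.
\end{equation}
Note that $c\ne0$ and $c\ne8$.

The function $y$ has no zeros. Indeed, where $y=0$, \eqref{Vieta} gives $\Phi(y)=\Phi_0=0$ and $\Lambda=\ka_1\ka_2\ne0$, contradicting \eqref{last}.

Eliminate $\Phi(y)$ between the two equations \eqref{last} and divide by $\ka_2-\ka_1$. The result is
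\[
c\,y^2\big(y(\ka_1+\ka_2)-2\ka_1\ka_2\big)=8\Lambda(y^2-\ka_1\ka_2).
\]
Since $y(\ka_1+\ka_2)=\Lambda-\ka_1\ka_2$, this is
\begin{equation}\label{final}
\ka_1\ka_2\,(8\Lambda-3cy^2)=(8-c)\Lambda y^2 .
\end{equation}
If $\Lambda=0$, then $c\,\ka_1\ka_2y^2=0$, which is false. If $\Lambda\neq0$, the right side of \eqref{final} never vanishes. Then $\ka_1\ka_2$ is a rational function of $y$ with constant coefficients, and so is $\ka_1+\ka_2=(\Lambda-\ka_1\ka_2)/y$. Write $\ka_1+\ka_2+y=Q(y)$. By \eqref{trace},
\[
V_j=Q'(y)\frac{yV_j}{y-\ka_j},\qquad\text{that is,}\qquad \ka_j=y-yQ'(y).
\]
This holds for $j=1$ and $j=2$, contradicting $\ka_1\ne\ka_2$.

\medskip

We have shown that $p\ge2$ cannot hold on any open set. Theorem \ref{local} now follows from Propositions \ref{split} and \ref{revolution}.\qed

\section{The Structure of Complete Solitons}\label{sec:complete}

From now on a prime denotes $d/dr$.

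\subsection{Proof of Theorem \ref{germ}}
By analyticity, no open subset of $M$ is flat. So Theorem \ref{local} provides an open set $N_0^k\times B$ with $k\ge2$, which we lift to the universal cover $\widetilde M$. By Proposition \ref{extend}, the parallel fields tangent to $B$ extend to $\widetilde M$. De Rham's theorem gives $\widetilde M=N^k\times\R^{n-k}$, where $N$ is a complete, simply connected, nonflat GRS containing $N_0$.

If $k=2$, then \eqref{Ham} gives $\nabla K=K\nabla f$, so
\begin{equation}\label{Kef}
K=Ce^f,\qquad C\ne0 .
\end{equation}
For $\lambda\ge0$ we apply Theorem \ref{known}(a). For $\lambda<0$, either $K$ is nonconstant, or $f$ is constant and $N$ is a hyperbolic plane.

Let $k\ge3$. On $N_0$, shrunk if necessary, we have
\begin{equation}\label{warped}
g=dr^2+b(r)^2g_{S^{k-1}},\qquad f=f(r).
\end{equation}
Here $|b'|<1$, because the principal curvatures are nonzero. The function $u=\int b\,dr$ satisfies $\Hess u=b'g$. Extend it to $N$ by Proposition \ref{extend} and apply Theorem \ref{Tashiro}. The fiber $F$ is complete, simply connected and analytic, and it has curvature $1$ on an open set. So it is the unit sphere. Also $df\wedge du=0$ on $N$ by analyticity. Hence \eqref{warped} holds globally, away from the poles, and $N$ is $S^k$, $\R^k$ or $\R\times S^{k-1}$.

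If $\lambda>0$, Theorem \ref{known}(b) applies. The cylinder is excluded because the shape operator of $N_0$ is invertible. So $N$ is a round sphere.

Suppose that $\lambda\le0$. The soliton equation and the scalar curvature are
\begin{gather}
f''=\lambda+(k-1)\frac{b''}b,\qquad f'b'=\lambda b+b''-(k-2)\frac{1-b'^2}{b},\label{ODE}\\
R=(k-1)\Big((k-2)\frac{1-b'^2}{b^2}-\frac{2b''}{b}\Big).\notag
\end{gather}
The inequality $R\ge k\lambda$ from \eqref{Rbound} bounds $b''$ from above. Inserting this bound in \eqref{ODE} gives
\begin{equation}\label{mono}
f'b'\le\frac{(k-2)\lambda b}{2(k-1)}-\frac{(k-2)(1-b'^2)}{2b}\le-\frac{(k-2)(1-b'^2)}{2b}.
\end{equation}
Thus $b'$ never vanishes, and $N\ne S^k$.

Suppose that $N=\R\times S^{k-1}$, with $r$ oriented so that $b'<0$. At each $r\ge0$, either $|b'|\geq\frac12$, or \eqref{mono} gives $|f'||b'|\ge 3(k-2)/(8b(0))$. By \eqref{gradf}, in both cases $|b'|\ge\epsilon/(1+r)$ for a fixed $\epsilon>0$. Integrating contradicts $b>0$.

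Hence $N=\R^k$, with $b(0)=0$, $b'(0)=1$ and $b'>0$. The radial curvature $-b''/b$ is analytic and not identically zero, so $b''$ has a strict sign for small $r>0$. We claim that this sign persists. At a zero of $b''$, differentiating \eqref{ODE} gives
\[
b'''=-(k-2)\frac{(1-b'^2)b'}{b^2}.
\]
Consider a first positive zero of $b''$. If $b''<0$ before it, then $0<b'<1$ there, so $b'''<0$. If $b''>0$ before it, then $b'>1$ there, so $b'''>0$. Both are impossible at a first zero, and the claim follows.

Since $b'<1$ on $N_0$, we conclude that $b''<0$ and $0<b'<1$ for all $r>0$. So the sectional curvature is positive away from the origin. By \eqref{LapR} and the strong maximum principle, $R>0$ at the origin as well, and there all sectional curvatures are equal. Theorem \ref{known}(c) completes the proof.\qed

\subsection{Proof of Theorem \ref{global}: existence}
Let $N^k$ be a rotationally symmetric $S^k$ or $\R^k$ of positive curvature, with metric \eqref{warped}. Its \emph{standard embedding} is
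\begin{equation}\label{standard}
(r,\omega)\longmapsto\Big(b(r)\,\omega,\ \int_0^r\sqrt{1-b'(s)^2}\,ds\Big),\qquad\omega\in S^{k-1}.
\end{equation}
It is isometric and injective, since $|b'|<1$ away from the poles. It is smooth at a pole, since $1-b'^2$ is there $r^2$ times a smooth positive even function. This covers every $N$ in Theorem \ref{global} except the expanding surfaces.

Let $N$ be a complete expanding surface of nonconstant curvature, with universal cover $\widetilde N$. Then $f$ is nonconstant and $\Hess f=(\lambda-K)g$. So Theorem \ref{Tashiro} applies to $\widetilde N$ with $u=f$. By \eqref{Kef} the curvature has a strict sign, and $K\ge\lambda$ by \eqref{Rbound}. The surface $\widetilde N$ is not a sphere, since its total curvature would be $\lambda\operatorname{Area}(\widetilde N)<0$. Two cases remain.

\emph{Case 1: $f$ has one critical point on $\widetilde N$.} Deck transformations fix this point, so $N=\widetilde N$. In polar coordinates, $g=dr^2+b^2d\theta^2$ and $f'=ab$ for a constant $a\ne0$. If $K>0$, we use \eqref{standard}. If $K<0$, then $b'\ge1$ and $b\ge r$. From $ab'=f''=\lambda-K\le0$ we get $a<0$, and so
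\[
(\log|K|)'=f'\le ar .
\]
Thus $r^3|K|$ decreases for large $r$. Since $K$ does not depend on $\theta$, Theorem \ref{immersions}(d) provides an immersion.

\emph{Case 2: $f$ has no critical point.} Then $\widetilde N=\R^2$ with $g=dr^2+b^2d\theta^2$, and we may take $b=-f'>0$. A positive function on $\R$ cannot be strictly concave, so $K=-b''/b<0$. Hence $b'=K-\lambda$ lies in $[0,|\lambda|)$. For $0<\epsilon<1/|\lambda|$, the map
\[
(r,\theta)\longmapsto\Big(\epsilon b\cos\frac\theta\epsilon,\ \epsilon b\sin\frac\theta\epsilon,\ \int_0^r\sqrt{1-\epsilon^2b'(s)^2}\,ds\Big)
\]
is an isometric immersion. The deck group preserves $f$ and acts freely, so it is trivial or generated by a translation $\theta\mapsto\theta+T$, $T>0$. In the second case the immersion descends to $N$ if we take $\epsilon=T/(2\pi j)$ for a large integer $j$.

\subsection{Proof of Theorem \ref{global}: necessity and uniqueness}
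Let $X:M\to\R^{n+1}$ be an isometric immersion, and let $\widetilde X$ be its lift to the universal cover. By Theorem \ref{germ}, $\widetilde M=N^k\times\R^{n-k}$. All sectional curvatures of $N$ are nonzero; for $k=2$ this is \eqref{Kef}. By \eqref{Gauss0}, at a nonflat point $\ker A$ equals the nullity of the curvature tensor. Hence $\ker A=T\R^{n-k}$ everywhere. So $d\widetilde X$ maps the parallel fields along $\R^{n-k}$ to constant vectors, and $\widetilde X=X_0\times\id$ after a rigid motion.

The deck group $\Gamma$ preserves $\widetilde X$. Therefore it acts on the factor $N$ alone and preserves $X_0$. Thus $M=(N/\Gamma)\times\R^{n-k}$.

If $k=2$ and $\lambda<0$, then Theorem \ref{immersions}(c) excludes the hyperbolic plane, and $N/\Gamma$ is as in \ref{III}. In all other cases $X_0$ is congruent to \eqref{standard}. For $k\ge3$ this follows from Theorem \ref{immersions}(a). For $k=2$ it follows from Theorem \ref{immersions}(b), since the cigar has total curvature $2\pi$. In particular $X_0$ is injective, so $\Gamma$ is trivial.\qed

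\begin{remark}
The preprint \cite{MZ} asserts that the cigar and the steady Bryant solitons cannot be immersed in codimension one. The explicit map \eqref{standard}, with $b=\tanh r$ for the cigar, shows that this assertion does not hold as stated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} J. Bernstein and T. Mettler, \emph{Two-dimensional gradient Ricci solitons revisited}, Int. Math. Res. Not. (2015), 78--98.

\bibitem{Bry} R. Bryant, \emph{Ricci flow solitons in dimension three with $SO(3)$-symmetries}, preprint, 2005.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{CD} B.-Y. Chen and S. Deshmukh, \emph{Classification of Ricci solitons on Euclidean hypersurfaces}, arXiv:1410.5069.

\bibitem{CK} J. T. Cho and M. Kimura, \emph{Ricci solitons on locally conformally flat hypersurfaces in space forms}, J. Geom. Phys. 62 (2012), 1882--1891.

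\bibitem{Chow} B. Chow et al., \emph{The Ricci flow: techniques and applications, Part I}, Amer. Math. Soc., 2007.

\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{Submanifold theory: beyond an introduction}, Springer, 2019.

\bibitem{Der} A. Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. 26 (2016), 188--249.

\bibitem{dCD} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983), 685--709.

\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler--Ricci solitons}, J. Differential Geom. 65 (2003), 169--209.

\bibitem{GT} J. Gibbons and S. P. Tsarev, \emph{Conformal maps and reductions of the Benney equations}, Phys. Lett. A 258 (1999), 263--271.

\bibitem{GLX} P. Guan, P. Lu and Y. Xu, \emph{A rigidity theorem for codimension one shrinking gradient Ricci solitons in $\R^{n+1}$}, arXiv:1410.5856.

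\bibitem{Ham88} R. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988), 237--262.

\bibitem{Ham95} R. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920.

\bibitem{Hong} J. Hong, \emph{Realization in $\R^3$ of complete Riemannian manifolds with negative curvature}, Comm. Anal. Geom. 1 (1993), 487--514. The form used here is Theorem A of W. Cao, Q. Han, F. Huang and D. Wang, arXiv:2308.02832.

\bibitem{Ivey} T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta Math. 91 (1996), 151--162.

\bibitem{Kim} J. Kim, \emph{Classification of gradient Ricci solitons with harmonic Weyl curvature}, arXiv:2307.12243.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. I}, Interscience, 1963.

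\bibitem{Kot} B. Kotschwar, \emph{On rotationally invariant shrinking Ricci solitons}, Pacific J. Math. 236 (2008), 73--88.

\bibitem{Kuh} W. K\"uhnel, \emph{Conformal transformations between Einstein spaces}, in Conformal Geometry, Vieweg, 1988, 105--146.

\bibitem{Lai} Y. Lai, \emph{A family of 3d steady gradient solitons that are flying wings}, J. Differential Geom. 126 (2024), 297--328.

\bibitem{MZ} L. Ma and A. Zhu, \emph{Why cigar can not be isometrically immersed into the 3-space}, arXiv:1506.00764.

\bibitem{MW} O. Munteanu and J. Wang, \emph{Positively curved shrinking Ricci solitons are compact}, J. Differential Geom. 106 (2017), 499--505.

\bibitem{PRS} S. Pigola, M. Rimoldi and A. G. Setti, \emph{Remarks on non-compact gradient Ricci solitons}, Math. Z. 268 (2011), 777--790.

\bibitem{Pog} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Amer. Math. Soc., 1973.

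\bibitem{SM} T. Seko and S. Maeta, \emph{Classification of almost Yamabe solitons in Euclidean spaces}, arXiv:1711.04428.

\bibitem{SX} Y. Shi and Y. Xu, \emph{A tensor compactness principle and applications to Ricci solitons}, arXiv:2612.12679.

\bibitem{Tas} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965), 251--275.

\bibitem{Zhang} Z.-H. Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. 137 (2009), 2755--2759.

\end{thebibliography}

\end{document}
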